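\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\EBS}{EBS}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Dimension and Singularities of Barycentric Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

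\begin{document}
\maketitle

\begin{abstract}
Barycentric subspace analysis approximates data on a Riemannian manifold by affine spans, the closures of the sets of weighted means of $k+1$ reference points. These sets were known to have dimension $k$ away from the cut loci, at points where the Hessian of the weighted variance is invertible. We remove both restrictions. On every complete manifold of dimension $n$, the whole affine span has dimension $k$ for almost every choice of reference points. Off the cut loci its singularities are determinantal, and there are none if $n\ge 2k-1$. This threshold is optimal. After a generic conformal change of the metric, the dimension is $k$ for all affinely independent reference points at once.

We then show that exceptions are unavoidable. For $3\le k<n$, the barycentric subspaces of nearby affinely independent points are all locally $k$-dimensional submanifolds if and only if the curvature is constant. Pennec conjectured that a degenerate Hessian never enlarges the tangent space of a barycentric subspace in a symmetric space. We disprove this in every symmetric space of non-constant curvature. In complex projective spaces, three affinely independent points can even span a real hypersurface.
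\end{abstract}

\section{Introduction}

Dimension reduction on a manifold requires a family of subspaces whose dimension is under control, since a subspace that is larger than intended fits the data for the wrong reason. Principal geodesic analysis \citep{fletcher} uses exponential images of linear subspaces of one tangent space. \citet{pennec} proposed to use points instead of tangent vectors. His exponential barycentric subspace (EBS) collects the critical points of all weighted sums of squared distances to $k+1$ reference points, with weights of either sign, and its closure is called the affine span. Barycentric subspace analysis fits nested affine spans to the data.

As the definition is implicit, the dimension of these sets has to be established. The structure theorem of \citet[Theorem~7]{pennec} gives dimension $k$ for the non-degenerate part of the EBS, where the Hessian of the weighted variance is invertible. It does not cover the degenerate points, nor the points added by the closure, although data are projected on the whole span. Degenerate points already occur on spheres and hyperbolic spaces, where they do no harm. \citet[Section~5.3]{pennec} conjectured that they do no harm in symmetric spaces either.

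The other results on Riemannian barycentric coordinates that we know of work in a regime where the Hessian is positive definite. Building on \citet{karcher}, \citet{dvw15} and \citet{vondeylen} control the barycentric map of small well-shaped simplices. \citet{sander} and \citet{dvw16} allow negative weights of limited size. Outside the Riemannian setting, loci of weighted means have been described in tree spaces by \citet{nye} and in a space of networks by \citet{maignant}. The closest work in method is that of \citet{gjs}. They lift equally weighted barycenters to tuples of tangent vectors in order to show that sample means almost surely avoid a given null set. We use the same lift with variable weights.

In this paper, we show that the entire affine span has dimension $k$ as soon as either the reference points or the metric is generic. For generic reference points we also find all the singularities off the cut loci. The statement for generic metrics contrasts with the behavior of convex hulls: in a generic manifold, a connected convex set that is not contained in a geodesic has interior points \citep{lp}. In the other direction, we prove that the absence of singular barycentric subspaces characterizes constant curvature, and we settle the conjecture on symmetric spaces in the negative.

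\subsection*{Paper Organization}

Section~\ref{sec:geom} fixes the notation and describes the first order tangent space of the EBS. Section~\ref{sec:points} treats an arbitrary complete metric and almost all reference points. The affine span then has dimension $k$, and off the cut loci its singular set is empty or of dimension $2k-n-2$ (Theorem~\ref{thm:points}). Section~\ref{sec:metrics} treats a generic metric and all affinely independent reference points (Theorem~\ref{thm:metrics}). The idea there is to apply transversality to many points of the same span simultaneously, so that the freedom in choosing the reference points becomes negligible in the dimension count.

Section~\ref{sec:sing} studies reference points that are close to each other and nearly dependent. After rescaling, their EBS is governed by a pair of quadratic forms, the metric and a contraction of the curvature tensor. This model yields the characterization of constant curvature (Theorem~\ref{thm:rigid}) and the optimality of the threshold $n\ge 2k-1$. Section~\ref{sec:sym} disproves the conjecture in every symmetric space of non-constant curvature (Theorem~\ref{thm:sym}) and gives the example of a hypersurface spanned by three points (Theorem~\ref{thm:cp}). An algebraic lemma on curvature tensors is proved in Appendix~A.

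\section{Riemannian geometry and barycentric subspaces}\label{sec:geom}

\subsection{Conventions}

Throughout, $(\M,g)$ is a smooth, connected and complete Riemannian manifold of dimension $n$, and $1\le k<n$. The dimension of a set is its Hausdorff dimension. It does not increase under smooth maps, and the dimension of a countable union is the supremum of the dimensions.

\paragraph{Curvature}
For $a,b\in T_o\M$, let $\kappa(a,b)=\scal{R(a,b)b}{a}$. This expression is symmetric, quadratic in each argument, and equal to the sectional curvature on orthonormal pairs. The Jacobi operator $K_u$ is the symmetric operator with $\scal{K_ua}{a}=\kappa(a,u)$. It satisfies $K_uu=0$. Near the origin, the squared distance is a smooth function of normal coordinates, with the classical expansion \citep[see e.g.][]{brewin}
\begin{equation}\label{eq:dist}
\dist^2(\exp_oa,\exp_ob)=|a-b|^2-\tfrac13\kappa(a,b)+O\big((|a|+|b|)^5\big).
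\end{equation}

\paragraph{Reference points and weights}
Given $X=(x_0,\dots,x_k)\in\M^{k+1}$, let $\M^*$ be the complement of the cut loci of the $x_i$. The \emph{mass} of a weight $\lambda\in\R^{k+1}$ is $\sum_i\lambda_i$. For $x\in\M^*$ we set
\[
f_\lambda(x)=\tfrac12\sum_i\lambda_i\dist^2(x,x_i),\qquad
Z(x)\lambda=\sum_i\lambda_i\log_xx_i=-\nabla f_\lambda(x).
\]
The Hessian of $f_\lambda$ at $x$ is denoted by $H(x,\lambda)$. The \emph{corank} of $x$ is the dimension of the kernel of $Z(x):\R^{k+1}\to T_x\M$, and $S_r\subset\M^*$ is the set of points of corank $r$.

\begin{definition}[EBS and affine span, after \citealp{pennec}]
The reference points are affinely independent if each $x_i$ lies in $\M^*$ and has corank one, that is, if the $k$ vectors $\log_{x_i}x_j$, $j\ne i$, are linearly independent for each $i$. The set $\EBS(X)$ consists of the points $x\in\M^*$ with $Z(x)\lambda=0$ for some $\lambda$ of non-zero mass. Such a point is degenerate if $H(x,\lambda)$ is singular for all these $\lambda$. The affine span $\Aff(X)$ is the closure of $\EBS(X)$ in $\M$.
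\end{definition}

\subsection{The first order tangent space}

A point $x\in\EBS(X)$ of corank one has a unique weight $\lambda$ of mass one. Write $H=H(x,\lambda)$ and $Z=Z(x)$. The linearization of the equation $Z(x)\lambda=0$ is $H\,\delta x=Z\,\delta\lambda$, so the displacements allowed at first order form the space
\[
\T_x=\{\xi\in T_x\M: H\xi\in\im Z\}.
\]
At such points, the conjecture recalled above asserts that $\dim\T_x=k$ when $\M$ is a symmetric space and $X$ is affinely independent.

\begin{proposition}[Regular points of the EBS]\label{prop:reg}
At a point $x\in\EBS(X)$ of corank one, $\dim\T_x=k+\dim\big(\ker H\cap(\im Z)^\perp\big)$. If $\dim \T_x=k$, then $\EBS(X)$ is a smooth $k$-dimensional submanifold near $x$.
\end{proposition}

\begin{proof}
As $H$ is symmetric, $\T_x$ is the orthogonal complement of $H((\im Z)^\perp)$. Since $(\im Z)^\perp$ has dimension $n-k$, the formula follows. If $\dim\T_x=k$, then $\im H+\im Z=T_x\M$. Moreover, $Z$ maps the weights of mass zero isomorphically onto $\im Z$. By the implicit function theorem, the solutions $(x',\lambda')$ of $Z(x')\lambda'=0$ with $\lambda'$ of mass one form a $k$-manifold near $(x,\lambda)$, whose projection to $\M$ is an immersion. The injectivity of $Z$ on weights of mass zero also gives $|\lambda'-\lambda|\le C|Z(x')\lambda|$ for every such solution with $x'$ near $x$. So this local piece accounts for all the points of the EBS near $x$.
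\end{proof}

For affinely independent points, the proposition applies at $x_0$, where $H=\Id$. Hence, as already observed by \citet{pennec},
\begin{equation}\label{eq:lower}
\dim\Aff(X)\ge k .
\end{equation}

\section{Affine spans of generic reference points}\label{sec:points}

\subsection{Lifting the span to the tangent bundle}

The logarithm is discontinuous at the cut locus, but the exponential is smooth everywhere. Following \citet{gjs}, we therefore work in the bundle $E$ of tuples $z=(x;v_0,\dots,v_k)$ with $v_i\in T_x\M$, and with the smooth map
\[
\Exp:E\to\M^{k+1},\qquad \Exp(z)=(\exp_xv_0,\dots,\exp_xv_k).
\]
We regard $z$ as a linear map $\R^{k+1}\to T_x\M$. For $1\le r\le k+1$, let $D_r\subset E$ be the set where its kernel has dimension $r$. This is a submanifold of codimension $r(n-k-1+r)$ \citep[Chapter~II]{gg}. Since $\dim E=n(k+1)+n$, we get
\begin{equation}\label{eq:dr}
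\dim D_r=n(k+1)+d_r,\qquad d_r=k-(r-1)(n-k+r).
\end{equation}
The numbers $d_r$ decrease with $r$, starting from $d_1=k$ and $d_2=2k-n-2$.

\begin{lemma}[Minimizing lifts]\label{lem:lift}
Every $x\in\Aff(X)$ is the base point of some $z\in\bigcup_{r\ge1}D_r$ with $\Exp(z)=X$ and $|v_i|=\dist(x,x_i)$ for all $i$.
\end{lemma}

\begin{proof}
For $x\in\EBS(X)$, take $z=Z(x)$. The conditions on $z$ are closed, and the lifts of a convergent sequence of points stay in a compact subset of $E$.
\end{proof}

\subsection{Dimension and local normal form}

\begin{theorem}[Affine span of almost all reference points]\label{thm:points}
Almost every $X\in\M^{k+1}$ is affinely independent and has the following properties.
\begin{enumerate}
\item[(i)] $\Aff(X)$ has dimension $k$, and $\Aff(X)\setminus\M^*$ has zero $k$-dimensional Hausdorff measure.
\item[(ii)] $\Aff(X)\cap\M^*=\bigcup_{r\ge1}S_r$, and each $S_r$ is empty or a smooth submanifold of dimension $d_r$. Centered at any point of $S_r$ there are smooth coordinates $(t,\sigma)\in\R^{d_r}\times\R^{(n-k-1+r)\times r}$ on $\M$ in which
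\[
\Aff(X)=\{(t,\sigma):\rank\sigma<r\}.
\]
The points of $\Aff(X)\cap\M^*$ near which the span is not a $k$-dimensional $C^1$ submanifold are exactly those of corank at least two.
\item[(iii)] If $n\ge2k-1$, then $\Aff(X)\cap\M^*$ is a smooth $k$-dimensional submanifold, and $\EBS(X)$ is open and dense in it.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $z\mapsto\ker z$ from $D_1$ to $\R P^k$ is equivariant under $GL_{k+1}(\R)$, hence a submersion. The set $D_1'\subset D_1$ where the kernel has mass zero is thus a closed hypersurface of $D_1$. By Sard's theorem, almost every $X$ is a regular value of the restrictions of $\Exp$ to $D_1'$ and to all the $D_r$. The corresponding fibers over $X$ are then empty or manifolds of dimensions $k-1$ and $d_r$. Almost every $X$ is also affinely independent, because $\log_{x_i}$ is a diffeomorphism on a set of full measure and almost all $k$-tuples of vectors are linearly independent.

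By Lemma~\ref{lem:lift}, $\Aff(X)$ is covered by the projections of the fibers in the $D_r$. Together with \eqref{eq:lower}, this gives $\dim\Aff(X)=k$. Let $A_i\subset D_1$ be the closed set where $v_i$ belongs to the tangential cut locus. Multiplying $v_i$ by positive scalars defines a flow on $D_1\cap\{v_i\neq0\}$ without fixed points, and each orbit meets $A_i$ at most once. So $A_i$ is a null set of $D_1$. Cover the regular points of $\Exp|_{D_1}$ by countably many charts in which this map is a projection. By Fubini's theorem, $A_i$ meets the fiber over almost every $X$ in a set of zero $k$-dimensional measure. A minimizing lift of a point outside $\M^*$ lies in some $A_i$ or in some $D_r$ with $r\ge2$. This proves (i).

Let $E^*\subset E$ be the open set where all the $v_i$ lie in the injectivity domain of $x$. The map $z\mapsto(x,\Exp z)$ is a diffeomorphism from $E^*$ onto an open subset of $\M\times\M^{k+1}$. So $\Exp$ is a submersion on $E^*$, and its fiber over $X$ is the graph of the section $Z$. As $X$ is a regular value of $\Exp|_{D_r}$, this section is transverse to $D_r$. Near a point of $S_r$, choose a frame and order the columns so that $Z=\left(\begin{smallmatrix}Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{smallmatrix}\right)$ with $Z_{11}$ invertible of size $k+1-r$. The Schur complement $\sigma=Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}$ has a kernel of the same dimension as $Z$, and its vanishing is a local equation of $D_r$. Transversality means that $\sigma$ is a submersion, so its entries can be completed to coordinates $(t,\sigma)$.

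In these coordinates, $S=\bigcup_{r'\ge1}S_{r'}$ is the set $\{\rank\sigma<r\}$. As $\sigma$ has at least $r$ rows, the matrices of rank $r-1$ are dense in this set, so $S_1$ is dense in $S$. Next, $S_1\setminus\EBS(X)=Z^{-1}(D_1')$ is closed in $S_1$ and has dimension at most $k-1$. Thus $\EBS(X)$ is dense in $S$. Since $S$ is closed in $\M^*$, it equals $\Aff(X)\cap\M^*$. For $r=1$ the local model is the submanifold $\{\sigma=0\}$. For $r\ge2$ it contains the $t$-axes and the lines spanned by the matrices of rank one. These lines span all $n$ dimensions, so they cannot lie in a $C^1$ submanifold of dimension $k<n$. This proves (ii). If $n\ge2k-1$, then $d_r<0$ for all $r\ge2$. Hence $S=S_1$, which gives (iii).
\end{proof}

No assumption on the Hessian or on the size of the configuration is involved. For $r\ge2$, the dimension $d_r$ is also smaller than the value $k-r+1$ attached to corank $r$ in \citet[Theorem~7]{pennec}.

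\paragraph{Reference points chosen among the data}
In the sample-limited version of barycentric subspace analysis, the reference points are data points. If the data are drawn independently from a distribution with a density, then with probability one Theorem~\ref{thm:points} applies to all the finitely many candidate spans, and in particular to those selected by the optimization.

\section{Affine spans for a generic metric}\label{sec:metrics}

Reference points that are optimized freely over $\M^{k+1}$ may well end up in a null set. We now show that, as far as the dimension is concerned, a generic metric has no exceptional affinely independent configuration at all.

Let $\F$ be the space of smooth functions on $\M$ that tend to zero at infinity (all smooth functions if $\M$ is compact). We endow it with uniform convergence of the functions and locally uniform convergence of their derivatives. It is a separable Fr\'echet space, so its residual subsets are dense. For $\phi\in\F$, the metric $g_\phi=e^{2\phi}g$ is complete and bi-Lipschitz to $g$.

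\begin{theorem}[Dimension of all affine spans of a generic metric]\label{thm:metrics}
There is a residual set of $\phi\in\F$ for which the metric $g_\phi$ has the following property: for every $1\le k<n$ and every affinely independent $X\in\M^{k+1}$, the affine span $\Aff(X)$ has dimension $k$.
\end{theorem}

The proof uses local perturbations of the metric along geodesics, in the tradition of \citet{kt} and, for conformal changes, \citet{rr}. It also uses transversality at several points at once, as in the multijet theorem \citep[Chapter~II]{gg}.

\subsection{Moving the end points of geodesics}

Fix $k$, an integer $N\ge1$ and coranks $r_1,\dots,r_N\ge1$. The manifold $\mathcal D=D_{r_1}\times\dots\times D_{r_N}$ does not depend on the metric. Applying the map $\Exp$ of $g_\phi$ to each factor gives
\[
\Phi_\phi:\mathcal D\to(\M^{k+1})^N .
\]
A point $z\in\mathcal D$ determines $N(k+1)$ geodesic segments parametrized by $[0,1]$, and $\Phi_\phi(z)$ lists their end points. We say that $z$ is \emph{$\phi$-free} if the linear map $\psi\mapsto\partial_s|_{s=0}\Phi_{\phi+s\psi}(z)$, defined on compactly supported smooth functions, is onto the tangent space of $(\M^{k+1})^N$.

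\begin{lemma}[Non-overlapping segments are free]\label{lem:free}
If the segments determined by $z$ are non-constant and minimizing, and any two of them have finitely many common points, then $z$ is $\phi$-free.
\end{lemma}

\begin{proof}
We compute in the metric $g_\phi$. Let $\gamma$ be one of the segments. Choose a small open set $O$ that meets $\gamma$ along an interior arc and avoids the other segments. A perturbation $\psi$ supported in $O$ leaves the other segments unchanged, so it is enough to show that such perturbations move $\gamma(1)$ in every direction. By the formula for a conformal change of the connection, the variation field $J$ of $\gamma$ satisfies $J(0)=J'(0)=0$ and
\[
J''+R(J,\dot\gamma)\dot\gamma=G_\psi,\qquad G_\psi=|\dot\gamma|^2\nabla\psi-2\,d\psi(\dot\gamma)\dot\gamma .
\]
Suppose that $\xi$ is orthogonal to $J(1)$ for all these $\psi$, and let $Y$ be the Jacobi field with $Y(1)=0$ and $Y'(1)=\xi$. Integrating by parts, we get
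\[
\int_0^1\scal{G_\psi}{Y}\,dt=-\scal{J(1)}{\xi}=0 .
\]
Take first functions $\psi$ that vanish on $\gamma$. Their gradient along $\gamma$ can be any normal field with compact support in the arc. So the normal part of $Y$ vanishes on the arc, and hence everywhere. Thus $Y=c(t-1)\dot\gamma$, and the integral equals $c|\dot\gamma|^2\int_0^1\psi(\gamma(t))\,dt$ for a general $\psi$. This forces $c=0$ and $\xi=0$.
\end{proof}

Let $\Delta=\{(X,\dots,X)\}$ be the diagonal of $(\M^{k+1})^N$. Its preimage under $\Phi_\phi$ consists of the $N$-tuples of lifts that share their reference points.

\begin{lemma}[Dimension of the free tuples]\label{lem:trans}
For $\phi$ in a residual subset of $\F$, the $\phi$-free points of $\Phi_\phi^{-1}(\Delta)$ form a submanifold of $\mathcal D$ of dimension at most $Nk+n(k+1)$.
\end{lemma}

\begin{proof}
Freeness is witnessed by finitely many functions $\psi$, and solutions of the geodesic equation and of its linearization depend continuously on the metric. So the pairs $(\phi,z)$ with $z$ $\phi$-free form an open subset of $\F\times\mathcal D$. By second countability, it is a countable union of products $\mathcal U\times C$ with $\mathcal U$ open and $C$ compact.

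Fix such a product. The set of $\phi\in\mathcal U$ for which $\Phi_\phi$ is transverse to $\Delta$ at all points of $C$ is open. It is also dense in $\mathcal U$. Indeed, given $\phi\in\mathcal U$, compactness provides $\psi_1,\dots,\psi_p$ such that $(s,z)\mapsto\Phi_{\phi+\sum s_l\psi_l}(z)$ is a submersion near $\{0\}\times C$. The parametric transversality theorem then gives arbitrarily small $s\in\R^p$ for which transversality holds on $C$. Outside countably many nowhere dense sets, $\Phi_\phi$ is therefore transverse to $\Delta$ at every $\phi$-free point. Finally, $\Delta$ has codimension $(N-1)n(k+1)$, and $\dim\mathcal D\le N(n(k+1)+k)$ by \eqref{eq:dr}.
\end{proof}

\subsection{From many points to one span}

\begin{proof}[Proof of Theorem~\ref{thm:metrics}]
Take $\phi$ in the intersection of the residual sets of Lemma~\ref{lem:trans} over all $k$, $N$ and $r_1,\dots,r_N$, and work with $g_\phi$. Suppose that $X$ is affinely independent and that $\dim\Aff(X)>s>k$. By Frostman's lemma \citep[Theorem~8.8]{mattila}, the closed set $\Aff(X)$ carries a probability measure $\nu$ that gives mass at most $C\rho^s$ to every ball of radius $\rho$. As $s>1$, every complete geodesic is $\nu$-null. Likewise, $\nu^{\otimes N}$ vanishes on the subsets of $\M^N$ of dimension less than $Ns$.

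Choose $N$ with $Ns>Nk+n(k+1)$. Let $\Omega\subset\M^N$ be the set of base points of the $\phi$-free elements of $\Phi_\phi^{-1}(\Delta)$, for all choices of coranks. By Lemma~\ref{lem:trans}, $\Omega$ is $\sigma$-compact and $\nu^{\otimes N}(\Omega)=0$.

We now select points $y_1,\dots,y_N$ of $\Aff(X)$ one after the other, each with a minimizing lift $z_j$ from Lemma~\ref{lem:lift}. We require $y_j$ to avoid the complete geodesics that extend the segments of $z_1,\dots,z_{j-1}$. We also require it to avoid the complete geodesics that extend the minimizing segments between two reference points, which are unique by affine independence. At each step this excludes a $\nu$-null set. By Fubini's theorem, we may require in addition that the section of $\Omega$ over $(y_1,\dots,y_j)$ be $\nu^{\otimes(N-j)}$-null for $j<N$, and at the last step that $(y_1,\dots,y_N)\notin\Omega$.

The segments of $z=(z_1,\dots,z_N)$ are minimizing, and they are non-constant because no $y_j$ is a reference point. Two minimizing segments with infinitely many common points share an arc, by the local uniqueness of minimizing geodesics. Our first requirement rules this out for segments with different base points. Suppose that the segments from $y_j$ to $x_i$ and to $x_{i'}$ share an arc. The minimizing geodesic from $y_j$ to an interior point of this arc is unique, so one segment is an initial part of the other. Then $y_j$ lies on the extension of the minimizing segment between $x_i$ and $x_{i'}$, which our second requirement rules out. By Lemma~\ref{lem:free}, $z$ is $\phi$-free. Since $\Phi_\phi(z)=(X,\dots,X)$, we obtain $(y_1,\dots,y_N)\in\Omega$, a contradiction. So $\dim\Aff(X)\le k$, and \eqref{eq:lower} gives equality.
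\end{proof}

\section{Singularities created by curvature}\label{sec:sing}

\subsection{A model for nearly dependent reference points}\label{sec:model}

Let $k\ge2$, let $o\in\M$, and let $W\subset T_o\M$ be a subspace of dimension $k-1$ with orthonormal basis $e_1,\dots,e_{k-1}$. Take $v_0,\dots,v_k\in W$ whose affine hull is $W$. The map $\lambda\mapsto(\sum\lambda_i,\sum\lambda_iv_i)$ is onto $\R\times W$. Let $\mu$ span its kernel, and assume $\mu_0\ne0$. Choose preimages $\alpha$ of $(1,0)$ and $\beta_j$ of $(0,-e_j)$, so that $\alpha,\beta_1,\dots,\beta_{k-1},\mu$ is a basis of the weights. We put
\[
K=\sum_i\mu_iK_{v_i}.
\]
Given a further vector $w\in T_o\M$ and a small $\eps>0$, we define reference points $X_\eps$ by
\[
x_i=\exp_o(\eps b_i),\qquad b_0=v_0+\frac{\eps^2w}{3\mu_0},\qquad b_i=v_i\quad(i\ge1).
\]

We use the rescaled coordinate $a\mapsto\exp_o(\eps a)$ and set $F_\lambda(a)=\eps^{-2}\big(f_\lambda(\exp_o\eps a)-f_\lambda(o)\big)$. By \eqref{eq:dist} and Taylor's formula,
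\[
F_\lambda(a)=\tfrac12\Big(\sum_i\lambda_i\Big)|a|^2-\Big\langle\sum_i\lambda_ib_i,a\Big\rangle-\frac{\eps^2}{6}\sum_i\lambda_i\kappa(a,v_i)+O(\eps^3),
\]
where the remainder estimate holds with all derivatives in $a$ on compact sets. As $\eps\to0$, we thus have smooth convergence on compact sets of the functions
\begin{equation}\label{eq:model}
q=F_\alpha\to\tfrac12|a|^2,\qquad \ell_j=F_{\beta_j}\to\scal{e_j}{a},\qquad h=-3\eps^{-2}F_\mu\to\tfrac12\scal{Ka}{a}+\scal{w}{a}.
\end{equation}
The rank of $Z$ at $\exp_o(\eps a)$ is the rank of the differentials of these $k+1$ functions at $a$. Since $\alpha$ is the only basis weight of non-zero mass,
\begin{equation}\label{eq:crit}
\exp_o(\eps a)\in\EBS(X_\eps)\iff dq\in\Span(d\ell_1,\dots,d\ell_{k-1},dh)\ \text{ at } a .
\end{equation}

\begin{lemma}[Affine independence]\label{lem:indep}
If $Kv_i+w\notin W$ for all $i$, then $X_\eps$ is affinely independent for small $\eps$.
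\end{lemma}

\begin{proof}
For small $\eps$, no reference point is in the cut locus of another. At $b_i$, the gradients of $\ell_1,\dots,\ell_{k-1},h$ converge to the independent vectors $e_1,\dots,e_{k-1},Kv_i+w$. So $Z(x_i)$ has rank at least $k$, and its $i$-th column is zero.
\end{proof}

Since $K_u$ is quadratic in $u$, a symmetric tensor $\Sigma=\sum_j c_j\,u_j\otimes u_j\in\Sym^2W$ determines an operator $K_\Sigma=\sum_jc_jK_{u_j}$.

\begin{lemma}[Realization of a tensor]\label{lem:real}
If $\Sigma\in\Sym^2W$ is non-degenerate and $K_\Sigma W\not\subset W$, then the $v_i$ and $\mu$ can be chosen so that $K=K_\Sigma$ and $Kv_i\notin W$ for all $i$.
\end{lemma}

\begin{proof}
Write $W=W_+\oplus W_-$ and $\Sigma=\Sigma_+-\Sigma_-$, with $\Sigma_\pm\in\Sym^2W_\pm$ positive definite. A suitable linear image of a regular simplex gives $p_\pm=\dim W_\pm+1$ points of $W_\pm$ with mean zero and covariance $\Sigma_\pm$ (the single point $0$ if $W_\pm=0$). Give them the weights $\mu_i=\pm1/p_\pm$. These $k+1$ points have affine hull $W$ and satisfy $\sum\mu_i=0$, $\sum\mu_iv_i=0$ and $\sum\mu_iv_i\otimes v_i=\Sigma$. A common translation in $W$ preserves the three identities. A generic one moves all the $v_i$ off the proper subspace $\{v\in W:K_\Sigma v\in W\}$.
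\end{proof}

\subsection{A characterization of constant curvature}

With $w=0$, the point $o$ has corank two, while the curvature can still make the reference points affinely independent. To turn $o$ into a singular point, we need the following choice of $W$ and $\Sigma$, which is carried out in Appendix~A.

\begin{lemma}[Anisotropic curvature]\label{lem:alg}
Let $3\le k<n$, and suppose that the sectional curvatures at $o$ are not all equal. There are a subspace $W\subset T_o\M$ of dimension $k-1$ and a non-degenerate $\Sigma\in\Sym^2W$ such that
\begin{enumerate}
\item[(a)] the largest and smallest eigenvalues of the quadratic form $\scal{K_\Sigma a}{a}$ restricted to $W^\perp$ are distinct and non-zero;
\item[(b)] $K_\Sigma W\not\subset W$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Smooth barycentric subspaces and constant curvature]\label{thm:rigid}
Let $3\le k<n$. The following are equivalent.
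\begin{enumerate}
\item[(i)] $\M$ has constant sectional curvature.
\item[(ii)] Every point has an open neighborhood $B$ such that $\EBS(X)\cap B$ is a $k$-dimensional $C^1$ submanifold for all affinely independent $X\in B^{k+1}$.
\end{enumerate}
More precisely, if the sectional curvatures at $o$ are not all equal, there are affinely independent points arbitrarily close to $o$ whose EBS contains $o$ and has $k+1$ linearly independent tangent directions there.
\end{theorem}

A tangent direction is a limit of $a_j/|a_j|$, where $a_j\to0$ are the normal coordinates of points of the set other than $o$.

\begin{proof}
Assume (i). A small convex ball $B$ is isometric to a ball in a sphere, a hyperboloid or the hyperplane $\{1\}\times\R^n$ of $\R^{n+1}$. In these models, $\log_xy$ is a positive multiple of $y$ modulo $\R x$. So affinely independent points are linearly independent in $\R^{n+1}$, and the corank is one on their linear span and zero elsewhere \citep[compare][Theorems~3 and~4]{pennec}. The linear span cuts $B$ along a $k$-dimensional submanifold. The kernel of $Z$ varies continuously on it, and $\EBS(X)\cap B$ is the open subset where this kernel has non-zero mass. This gives (ii).

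If (i) fails, Schur's lemma provides a point $o$ where the sectional curvatures are not all equal. It remains to prove the last statement, which contradicts (ii). Take $W$, $v_i$ and $\mu$ from Lemmas~\ref{lem:alg} and~\ref{lem:real}, and $w=0$. By Lemma~\ref{lem:indep}, $X_\eps$ is affinely independent for small $\eps$. The identity $\nabla F_\lambda(0)=-\sum\lambda_iv_i$ is exact, so
\[
\nabla q(0)=\nabla h(0)=0,\qquad\nabla\ell_j(0)=e_j .
\]
In particular $o\in\EBS(X_\eps)$. The Hessians $Q$ and $\tilde K$ of $q$ and $h$ at $0$ converge to $\Id$ and $K$. We fix $\eps$ so small that $Q$ is positive definite and that the extreme values $s_-$ and $s_+$ of $\scal{\tilde Ka}{a}/\scal{Qa}{a}$ on $W^\perp\setminus\{0\}$ are distinct and non-zero.

We first find $k-1$ tangent directions. By the implicit function theorem, the equation $\nabla q(a)=\sum_jt_j\nabla\ell_j(a)$ has a solution $a(t)=Q^{-1}\sum_jt_je_j+O(|t|^2)$ for small $t\in\R^{k-1}$. These points satisfy \eqref{eq:crit}, so every direction of $Q^{-1}W$ is tangent to the EBS. As $Q$ is positive definite, $Q^{-1}W\cap W^\perp=\{0\}$.

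We find two more directions in $W^\perp$ by extremizing on small spheres, a device from variational bifurcation theory \citep{bohme}. Near $0$, the set $L=\{\ell_1=\dots=\ell_{k-1}=0\}$ is a submanifold with $T_0L=W^\perp$. By the Morse lemma, it has coordinates $y$ in which
\[
q=\tfrac12|y|^2,\qquad h=\tfrac12\scal{Ay}{y}+O(|y|^3).
\]
Since $0$ is a critical point of $q$ and $h$ in the ambient space, their Hessians on $L$ are the restrictions of $Q$ and $\tilde K$. So the extreme eigenvalues of the symmetric matrix $A$ are $s_\pm$. Let $y_\rho$ maximize $h$ on the sphere $|y|=\rho$ of $L$. At this point $dh=s_\rho\,dq$ on the tangent space of $L$, for some multiplier $s_\rho$. Along a sequence $\rho\to0$, the vectors $y_\rho/\rho$ converge to a maximizer of $\scal{Ay}{y}$ on the unit sphere, which is an eigenvector for $s_+$, and
\[
s_\rho=\rho^{-2}\,dh_{y_\rho}(y_\rho)\to s_+\ne0 .
\]
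The covector $dh-s_\rho\,dq$ is a combination of the $d\ell_j$, so $y_\rho$ satisfies \eqref{eq:crit} for small $\rho$ in the sequence. Thus an eigenvector for $s_+$ is tangent to the EBS. Minimizing gives in the same way a tangent eigenvector for $s_-$. These two vectors of $W^\perp$ are independent, and together with $Q^{-1}W$ they span $k+1$ dimensions.
\end{proof}

\subsection{Example on the product of a sphere and a Euclidean space}

Theorem~\ref{thm:points} shows that these singular configurations form a null set when $n\ge2k-1$. In all lower dimensions they can have positive measure.

\begin{proposition}[Optimality of the threshold]\label{prop:sharp}
Let $k<n\le2k-2$ and $\M=\mathbb S^{n-k+1}\times\R^{k-1}$. There is a non-empty open set of affinely independent $X$ for which $S_2\neq\emptyset$. For almost all of them, $\Aff(X)\cap\M^*$ is not a $k$-dimensional $C^1$ submanifold.
\end{proposition}

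\begin{proof}
Put $c=n-k+1$, so that $2\le c\le k-1$. Let $\xi_1,\dots,\xi_c$ and $\zeta_1,\dots,\zeta_{k-1}$ be orthonormal bases of the tangent spaces of the two factors at $o$. Set $u_j=\xi_j+\zeta_j$ for $j\le c$ and $u_j=\zeta_j$ for $c<j\le k-1$. Take $W=\Span(u_j)$ and $\Sigma=\sum u_j\otimes u_j$. Then $K_\Sigma$ is $c-1$ times the projection on the spherical factor. If $\Pi$ is the orthogonal projection on $W^\perp$, we get $\Pi K_\Sigma u_j=\frac{c-1}{2}(\xi_j-\zeta_j)$ for $j\le c$, so that $\Pi K_\Sigma W=W^\perp$.

Apply Lemmas~\ref{lem:real} and~\ref{lem:indep} with $w=0$. In the splitting $W\oplus W^\perp$, let $\sigma(a)$ be the Schur complement of the $W$-block of $(\nabla\ell_j)_j$ in the matrix $(\nabla\ell_1,\dots,\nabla\ell_{k-1},\nabla q,\nabla h)$. Its zeros are the points of corank two, and $\sigma(0)=0$. By \eqref{eq:model}, $\sigma$ converges smoothly to the map $a\mapsto(\Pi a,\Pi Ka)$, which is onto $W^\perp\times W^\perp$. So $\sigma$ is a submersion at $0$ for a fixed small $\eps$. With the weights $\alpha,\beta_j,\mu$ kept fixed, $\sigma$ depends smoothly on the reference points. It therefore still has a zero for all $X$ near $X_\eps$. Affine independence is an open condition, and Theorem~\ref{thm:points}(ii) gives the last assertion.
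\end{proof}

\section{Barycentric subspaces in symmetric spaces}\label{sec:sym}

\subsection{Branching at degenerate points}

The singular points of Theorem~\ref{thm:rigid} have corank two, and one of their weights has an invertible Hessian. The conjecture on symmetric spaces concerns degenerate points. We show that it fails already for three reference points.

We use the following finite-dimensional case of the variational bifurcation theorem \citep[Chapter~8]{mw}. Let $\varphi(\tau,y)$ be smooth near $[\tau_-,\tau_+]\times\{0\}\subset\R\times\R^p$, with $\partial_y\varphi(\tau,0)=0$ for all $\tau$. Suppose that the Hessians $\partial_y^2\varphi(\tau_\pm,0)$ are invertible and have different Morse indices. Then there is a sequence of solutions of $\partial_y\varphi=0$ with $y\ne0$ that converges to a point of $[\tau_-,\tau_+]\times\{0\}$.

\begin{theorem}[Degenerate points in symmetric spaces]\label{thm:sym}
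Let $\M$ be a locally symmetric space of non-constant curvature. Every non-empty open set contains three affinely independent points $X$ and a degenerate point $\bar x\in\EBS(X)$ of corank one such that $\dim\T_{\bar x}\ge3$ and $\EBS(X)$ is not a topological surface near $\bar x$. In particular, for locally symmetric spaces of dimension $n\ge3$, the equivalence of Theorem~\ref{thm:rigid} also holds with $k=2$.
\end{theorem}

\begin{proof}
Fix $o$ in the open set. We claim that there are orthonormal vectors $u,w$, spanning the tangent plane $P$ of a totally geodesic surface $\mathcal N$ through $o$, such that $K_u$ has an eigenvalue $s$ different from $0$ and from $\kappa_0=\kappa(u,w)$. The claim is local, so we may check it in a simply connected symmetric space, using the standard structure theory \citep{helgason}. If the rank is at least two, choose $u$ with $K_u\ne0$. Every vector is tangent to a flat of dimension two, which gives $\kappa_0=0$, and any non-zero eigenvalue will do. If the rank is one, the space is a projective or hyperbolic space over the complex numbers, the quaternions or the octonions. Then $K_u$ has two non-zero eigenvalues $c$ and $4c$ on $u^\perp$, and $u$ is tangent to a totally geodesic projective or hyperbolic line of constant curvature $4c$. We take $\mathcal N$ inside this line and $s=c$. In both cases $K_uw=\kappa_0w$, because $\mathcal N$ is totally geodesic. So $K_u$ preserves $P^\perp$ and has the eigenvalue $s$ there.

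We use the model of Section~\ref{sec:model} with this vector $w$ and
\[
W=\R u,\qquad (v_0,v_1,v_2)=(0,u,-u),\qquad\mu=(-1,\tfrac12,\tfrac12).
\]
Then $K=K_u$ and $Kv_i+w=w\notin W$. For small $\eps$, the points $X_\eps$ are affinely independent and lie on $\mathcal N$. There is a single function $\ell=\ell_1$.

Write $a=\scal{a}{u}u+tw+y$ with $y\in P^\perp$, and let $t_*=1/(s-\kappa_0)$. Consider first the limit functions in \eqref{eq:model}, for which
\[
t^2=2q-\ell^2-|y|^2,\qquad h=\tfrac12\kappa_0t^2+t+\tfrac12\scal{Ky}{y}.
\]
As $t_*\ne0$, the functions $(\ell,q,y)$ are coordinates near $t_*w$. In these coordinates,
\[
\partial_qh=\kappa_0+1/t,\qquad \partial_y^2h\big|_{y=0}=K|_{P^\perp}-(\kappa_0+1/t)\Id .
\]
The number $\kappa_0+1/t$ crosses the eigenvalue $s\neq0$ at $t=t_*$. Choose a small closed coordinate box around $t_*w$ on which $\partial_qh\ne0$. In its interior, choose points $(0,q_\pm,0)$ with $q_-<t_*^2/2<q_+$ at which $\partial_y^2h$ is invertible, with different indices. By smooth convergence, for small $\eps>0$ the actual functions $(\ell,q,y)$ are still coordinates whose range contains this box, and $h$ has the same two properties. We fix such an $\eps$.

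On the box, \eqref{eq:crit} reduces to $\partial_yh=0$, and the solutions have corank one. The set $\{y=0\}$ corresponds to an open piece of $\mathcal N$. There the three logarithms are tangent to $\mathcal N$, so $d\ell$, $dq$ and $dh$ are dependent, which means that $\partial_yh=0$. We can thus apply the bifurcation theorem to $(q,y)\mapsto h(0,q,y)$. It gives points of $\EBS(X_\eps)$ outside this piece of $\mathcal N$ that converge to a point $\bar x$ of the piece. The EBS also contains a neighborhood of $\bar x$ in $\mathcal N$. If it were a topological surface near $\bar x$, this neighborhood would be open in it by invariance of domain, which is not the case. By Proposition~\ref{prop:reg}, $\dim\T_{\bar x}\ge3$ and the Hessian at $\bar x$ is singular.
\end{proof}

\subsection{Example on the complex projective space $\CP^m$}

The dimension of the span itself can also be too large, by an arbitrary amount. We consider $\CP^m$ with $m\ge2$, which has real dimension $n=2m$ and is the shape space of $m+2$ landmarks in the plane \citep{kendall}. Points are represented by unit vectors of $\mathbb C^{m+1}$, and the distance $\theta$ between $[x]$ and $[y]$ is given by $\cos\theta=|x^*y|$. The cut locus corresponds to $x^*y=0$. Elsewhere, aligning the phase of $y$ with that of $x$ and taking the spherical logarithm gives
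\begin{equation}\label{eq:logcp}
\log_{[x]}[y]=\theta\cot\theta\,\Big(\frac{y}{x^*y}-x\Big),
\end{equation}
where the tangent space is identified with the Hermitian complement of $x$.

\begin{theorem}[Three points spanning a hypersurface]\label{thm:cp}
Let $\omega=e^{2\pi i/3}$ and $0<\rho<\pi/4$. The three points of $\CP^m$ represented by
\[
x_j=(\omega^j\cos\rho,\ \omega^{2j}\sin\rho,\ 0,\dots,0),\qquad j=0,1,2,
\]
are affinely independent. Their EBS and their affine span have dimension $2m-1=n-1$.
\end{theorem}

\begin{proof}
The points lie in a projective line $\CP^1$, which is a totally geodesic round sphere of radius $1/2$. They are distinct points of the circle of radius $\rho$ around $[1:0]$. As $\rho<\pi/4$, this is a small circle. So no two of the points are antipodal and no great circle contains all three, which proves affine independence.

Put $c_j=x^*x_j$. Since $x_0+x_1+x_2=0$, we have $c_0+c_1+c_2=0$. The set $U$ of vectors $x$ for which all the $c_j$ are real is a real subspace of dimension $2m$. Let $\mathcal H\subset\CP^m$ be the image of its unit sphere. It is compact, of dimension at most $2m-1$. Where the $c_j$ are non-zero we have $ix\notin U$, so the projection of this sphere is an immersion there. Hence $\mathcal H\cap\M^*$ has dimension $2m-1$.

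Let $x\in U$ be a unit vector with all $c_j\ne0$, and let $\theta_j=\arccos|c_j|\in[0,\pi/2)$. With the weights $\lambda_j=\sgn(c_j)\sin\theta_j/\theta_j$, extended by continuity at $\theta_j=0$, formula \eqref{eq:logcp} gives
\[
\sum_j\lambda_j\log_{[x]}[x_j]=\sum_j(x_j-c_jx)=0 .
\]
Each $|\lambda_j|$ lies in $(2/\pi,1]$, so it is smaller than the sum of the other two. The mass is therefore non-zero, and $\mathcal H\cap\M^*\subset\EBS(X)$.

Conversely, let $[x]\in\EBS(X)\setminus\CP^1$. By \eqref{eq:logcp}, there is a non-trivial real relation $\sum_jt_j(x_j/c_j-x)=0$. As $x$ is outside the complex span of the $x_j$, this implies $\sum_j(t_j/c_j)x_j=0$. So the ratios $t_j/c_j$ are all equal, and a change of the phase of $x$ makes all the $c_j$ real. Thus $\EBS(X)$, and with it $\Aff(X)$, is contained in the closed set $\mathcal H\cup\CP^1$, which has dimension $2m-1$.
\end{proof}

The example shows that ``almost every $X$'' in Theorem~\ref{thm:points} and ``a residual set of $\phi$'' in Theorem~\ref{thm:metrics} cannot be replaced by ``every affinely independent $X$'' and ``every $\phi$'', even for arbitrarily small configurations.

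\section{Discussion}

An invertible Hessian guarantees that the weights parametrize a barycentric subspace, but it is not needed for the subspace to have the right dimension. For almost all reference points, the whole affine span has dimension $k$. In the usual regime of dimension reduction, where $k$ is at most about half of $n$, it is moreover smooth off the cut loci. This gives a geometric justification for the sample-limited method on every complete manifold.

Free optimization of the reference points requires more care. For a generic metric, the dimension is correct as long as the points stay affinely independent. The manifolds used in practice, however, are often symmetric. In planar shape spaces, data spread over the hypersurface of Theorem~\ref{thm:cp} are fitted with zero residual by a model that is nominally two-dimensional. Affine independence alone is thus not a sufficient constraint for such an optimization.

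Several questions remain open. We have characterized constant curvature by triples of points only among locally symmetric spaces, and we do not know whether Theorem~\ref{thm:rigid} holds with $k=2$ in general. In particular, general three-dimensional manifolds are not covered by that theorem. On the cut loci, we control the size of the span but have no local normal form. Finally, Theorem~\ref{thm:sym} produces branching in every symmetric space of non-constant curvature, but it does not determine in which of them the Hausdorff dimension of a span can exceed $k$.

\section*{Appendix A: Proof of Lemma~\ref{lem:alg}}

\begin{proof}
Note that $2\le k-1\le n-2$. There is a unit vector $u$ such that $K_u$ is not a multiple of the identity on $u^\perp$. Otherwise two planes with a common line would have the same curvature, and any two planes can be linked in this way through a third one.

The pairs $(W,\Sigma)$ form a vector bundle over a Grassmannian, which is a connected real-analytic manifold. The degeneracy of $\Sigma$ and the failure of (b) are both analytic equations on it. The first does not hold identically. Neither does the second: take a vector $v\in u^\perp$ with $K_uv\notin\R v$, a subspace $W$ containing $u$ and $v$ but not $K_uv$, and $\Sigma=u\otimes u$. So the pairs with $\Sigma$ non-degenerate that satisfy (b) are dense. Since (a) is an open condition, it is enough to find one pair that satisfies (a).

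Take orthonormal eigenvectors of $K_u$ in $u^\perp$ for its largest and smallest eigenvalues on that space. If both eigenvalues are non-zero, choose $W$ containing $u$ and orthogonal to the two eigenvectors. Then $W^\perp\subset u^\perp$, and (a) holds for $\Sigma=u\otimes u$.

Otherwise, name the eigenvectors $b$ and $e$ so that $\kappa(u,b)=0$ and $\kappa(u,e)\ne0$. As $n\ge4$, there is a unit vector $e'$ orthogonal to $u$, $b$ and $e$. A non-zero quadratic form on a plane vanishes on at most two lines. Hence $\Span(u,b)$ has an orthonormal basis $p,q$ with $\kappa(p,e)\ne0$ and $\kappa(q,e)\ne0$. For the same reason, $\Span(e,e')$ has an orthonormal basis $p',q'$ with $\kappa(p,q')\ne0$ and $\kappa(q,p')\ne0$. Since $\kappa(p,q)=\kappa(u,b)=0$, the matrix
\[
\begin{pmatrix}\kappa(q,p)&\kappa(q,p')\\ \kappa(q',p)&\kappa(q',p')\end{pmatrix}
\]
is invertible. We can therefore choose $\Sigma=c\,p\otimes p+c'\,p'\otimes p'$ with $\scal{K_\Sigma q}{q}=1$ and $\scal{K_\Sigma q'}{q'}=-1$. Let $W$ be any subspace of dimension $k-1$ that contains $p,p'$ and is orthogonal to $q,q'$. The form is indefinite on $W^\perp$, so (a) holds.
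\end{proof}

\end{document}
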